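\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ew}{\widehat{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Sharp Bounds for Online Splittable Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study how the optimal competitive ratio $c_d$ of online Vector Bin Packing with splittable vectors depends on the dimension $d$. Azar, Cohen, Fiat and Roytman gave an $e$-competitive algorithm, and Azar, Cohen and Roytman used linear programming duality to prove a lower bound of $e-O(1/\log d)$. We improve both bounds and make them meet, including the constant in the second term:
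\[
c_d=e-\Big(\frac{8e}{9}+o(1)\Big)\frac1d .
\]
In particular, $c_d<e$ in every dimension. The same formula holds for randomized algorithms on small vectors that cannot be split.

Our lower bound applies duality to a random input that reuses its coordinates, with dual variables that evolve as martingales. Our algorithm is deterministic. It exploits the fact that an adversary with only $d$ coordinates cannot keep presenting empty ones.
\end{abstract}

\section{Introduction}
In this work, we ask how much harder it becomes to pack vectors online as their dimension grows. We call an online algorithm \emph{$c$-competitive} if $\E[ALG(\sigma)]\le c\cdot OPT(\sigma)+a$ on every input $\sigma$. The constant $a$ may depend on the dimension, but not on $\sigma$.

\medskip
{\bf Vector Bin Packing:} Vectors in $[0,1]^d$ arrive one at a time. Each must be placed irrevocably in a bin of capacity $1$ in every coordinate, and we wish to open as few bins as possible. In the \emph{splittable} model of~\cite{ACFR16}, a vector $v$ may be cut into parts $\alpha_1v,\alpha_2v,\ldots$ with $\sum_i\alpha_i=1$, and the parts may go to different bins. This model describes the regime in which each job uses a small share of each resource of a server. We write $c_d$ for the infimum of the competitive ratios of randomized algorithms in this model. Padding vectors with zeros shows that $c_d$ is non-decreasing in $d$.

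The work of~\cite{ACFR16} showed that $c_2=4/3$ and that $c_d\le e$ for all $d$. Azar, Cohen and Roytman~\cite{ACR17} then proved that $c_d\to e$. Their dual solution gives $c_d\ge e-O(1/\log d)$. These results leave open the rate of convergence, and even whether $c_d=e$ from some dimension on.

\subsection*{Contributions and Techniques}
We prove two matching bounds.
\begin{enumerate}
\item {\bf Lower bound:} No algorithm, even a randomized one, has a competitive ratio below $e-(8e/9+o(1))/d$ (Theorem~\ref{thm:lower}).
\item {\bf Upper bound:} There is a deterministic algorithm with competitive ratio $e-(8e/9-o(1))/d$ (Theorem~\ref{thm:upper}).
\end{enumerate}
We add three remarks.
\begin{itemize}
\item {\bf Every dimension:} By monotonicity, $c_d<e$ for all $d$, and $e-c_d=\Theta(1/d)$.
\item {\bf Small vectors:} Both bounds carry over to randomized algorithms for unsplittable vectors with entries at most $d^{-3}$ (Appendix~\ref{apx:small}).
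\item {\bf Scope:} The $o(1)$ terms refer to $d\to\infty$. We do not determine the exact value of $c_d$ for any particular $d\ge3$.
\end{itemize}

We now explain informally where the term $8/(9d)$ comes from. The ratio $e$ is achieved by spreading each vector over the bins $z\in[t,et]$ with density $1/z$, where $t$ is the current optimum. Under this rule, a bin can fill up only in coordinates that were empty when it was opened. To keep the algorithm from using the remaining space, the adversary must always make some coordinate grow quickly relative to its current load. This ability is limited. In the long run, the logarithms of the $d$ loads can grow by a total of only $d$ per unit of $\ln t$. If the adversary spends this budget at $\nu$ times the sustainable rate, then the algorithm can save a $1/(\nu d)$ fraction of its bins.

Spending at a constant rate would therefore suggest a saving of $1/d$, but the adversary can do better. It follows a random countdown $x\in(0,1]$ whose stationary density is $2x$, while the dual solution weights all values of $x$ equally. This leads to the problem
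\begin{equation}\label{eq:89}
\min\Big\{\int_0^1\frac{dx}{\nu(x)}\ :\ \int_0^1 2x\,\nu(x)\,dx\le1\Big\}=\Big(\int_0^1\sqrt{2x}\,dx\Big)^2=\frac89 .
\end{equation}
Our algorithm shows that no further improvement is possible. It uses multiplicative weights to collect the saving in all coordinates at once, and it keeps a pool of leftover space to get through periods of heavy spending.

\subsection*{Related Work}
{\bf Vector Bin Packing:} For vectors of unrestricted size, First Fit is $(d+0.7)$-competitive~\cite{GGJY76}. A lower bound of $\Omega(d^{1-\eps})$ on the absolute ratio was given in~\cite{ACKS13}, and one of $\Omega(d/\log^2d)$ on the asymptotic ratio was given in~\cite{BCEL21}. The papers closest to ours are~\cite{ACFR16} and~\cite{ACR17}. Our algorithm refines the $e$-competitive algorithm of the former, and Appendix~\ref{apx:small} uses its rounding idea. Our input builds on the triangular input of the latter, in which a new coordinate is filled in each phase and then kept full. Small vectors with processing times were recently studied in~\cite{ADS26}, which lists the two bounds above as the known results for splittable vectors.

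{\bf Duality:} We follow the recipe of~\cite{ACR17}, in which a feasible dual solution certifies an online lower bound. An earlier use of such an argument is the lower bound of $e$ for randomized online bidding~\cite{CKNY08}. The use of a random input goes back to Yao~\cite{Y77}, and martingale dual variables are standard in stochastic programming~\cite{RW76}. The multiplicative weights rule we use is that of~\cite{FS97}.

\section{A Lower Bound for Vector Bin Packing}\label{sec:lower}
In this section, we prove the lower bound. Let $V_k=v_1+\cdots+v_k$, so that $OPT=\lceil\|V_k\|_\infty\rceil$ after $k$ arrivals. We allow entries above $1$, since a long vector can be presented as several identical short ones.

A \emph{fractional algorithm} has a bin for each real $z\ge0$. When $v_k$ arrives, it deterministically chooses a probability density $x_k$ on the bins, subject to $\sum_kx_k(z)v_k\le\mathbf 1$ for all $z$. It is $c$-competitive if $x_k$ vanishes beyond $c\|V_k\|_\infty+a$. Appendix~\ref{apx:frac} shows that $c_d$ is also the optimal ratio for such algorithms.

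Throughout the paper, we fix $\eps\in(0,1/100)$ and let $d\to\infty$. Constants in $O(\cdot)$ are absolute, while $O_\eps(\cdot)$, $\Theta_\eps(\cdot)$ and $o(\cdot)$ may depend on $\eps$. We put $[n]=\{1,\ldots,n\}$, $x^+=\max\{x,0\}$, and
\[
n=\lceil d^{3/4}\rceil,\qquad q=1+\frac1n,\qquad t_i=q^i,\qquad \Delta_i=t_i-t_{i-1}=\frac{t_{i-1}}n=\frac{t_i}{n+1}.
\]

\step{The primal linear program:}
Fix a random input $v_1,\ldots,v_K$ on a finite probability space, padded with zero vectors if needed. Let $\F_k$ be the information revealed up to step $k$. A \emph{clock} is an adapted non-decreasing sequence $\tau_k\ge\max\{1,\|V_k\|_\infty\}$. Up to the additive constant, a $c$-competitive algorithm gives adapted variables $x_k(z)\ge0$ with
\[
\int x_k(z)\,dz=1,\qquad \sum_kx_k(z)v_k\le\mathbf 1,\qquad x_k(z)=0\ \text{ for }z>c\tau_k .
\]

\step{The dual linear program:}
The first constraint receives an adapted \emph{reward} $y_k\ge0$. The capacity constraints of bin $z=cs$, which we call bin $s$ in the dual, receive a \emph{price process}. This is a sequence of vectors $p_k=g_k+u_k$, with $p_0=0$ and with $g_k,u_k\ge0$ adapted, such that
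\[
\E[g_k\mid\F_{k-1}]\le p_{k-1},\qquad\text{and}\qquad p_k\cdot v_k\ge y_k\ \text{ whenever }s\le\tau_k .
\]
In words, a bin may \emph{gamble} its price on each coordinate at fair odds, and it may \emph{buy} additional prices $u_k$. Its cost is $\mathrm{cost}(s)=\E\sum_k\|u_k\|_1$. We prepare for the theorem with two claims, the first of which is weak duality.

\begin{claim}\label{cla:dual}
If the input has dimension $d$, then $c_d\ge\E\sum_ky_k\big/\int_0^\infty\mathrm{cost}(s)\,ds$.
\end{claim}
\begin{proof}
Give the vectors $Av_k$ to a $c$-competitive fractional algorithm, and let $c'=c+a/A$. Fix $z$ and use the prices of $s=z/(c'A)$. Then $x_k(z)>0$ implies $s\le\tau_k$. The free space $\rho_k=\mathbf 1-A\sum_{l\le k}x_l(z)v_l$ lies in $[0,1]^d$, so
\[
p_k\cdot\rho_k+Ax_k(z)y_k\le p_k\cdot\rho_{k-1}\le g_k\cdot\rho_{k-1}+\|u_k\|_1 .
\]
Since $\E[g_k\cdot\rho_{k-1}]\le\E[p_{k-1}\cdot\rho_{k-1}]$, summing over $k$ gives $A\,\E\sum_kx_k(z)y_k\le\mathrm{cost}(s)$. Now integrate over $z$ and let $A\to\infty$.
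\end{proof}

The second claim handles the bins opened within a single phase. With a private empty coordinate, a bin opened at step $k$ of $J$ could be served at cost $J-k+1$, which is about $J/2$ on average. We come within about $1/\eps$ of this using far fewer coordinates. The \emph{level} of a coordinate is $1/J$ plus the sum of its entries so far.

\begin{claim}\label{cla:gadget}
For all sufficiently large $J$, there is a random sequence of $J$ vectors with the following properties, where $R=\lceil(1+5\eps)\,2\eps J/\ln J\rceil$.
\begin{enumerate}
\item[(a)] Each coordinate used is either retired or promoted. A \emph{retired} coordinate ends at level at most $2/(\eps\sqrt J)$. A \emph{promoted} coordinate grows linearly, from some step on, from a level at most $1/2$ to level $1$ at step $J$. At most $R$ coordinates are retired, and at most $8\eps R+2$ are promoted.
\item[(b)] For each $k\in[J]$, there is a price process with $p_l\cdot v_l=1$ for all $l\ge k$. It ends with a price $F_k$ on a single promoted coordinate, its cost is $\E F_k$, and
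\[
\frac1J\sum_{k=1}^J\E\big[F_k+2(F_k-J)^+\big]\le\frac J2+\frac1\eps+O(1).
\]
\end{enumerate}
\end{claim}
\begin{proof}
We keep one \emph{active} coordinate. Suppose that its level is $\ell$ and that $h$ steps remain. In the next step it grows by $1/w$, where
\[
w=w(\ell,h)=\min\Big\{\frac1{\eps\ell},\ \eps h\Big\}.
\]
Let $\ell'=\ell+1/w$, $h'=h-1$ and $w^*=h'/(1-\ell')$. Let $w'=w(\ell',h')$ if $\ell'<J^{-1/2}$ and $h'>\sqrt J$, and let $w'=0$ otherwise. An active coordinate has $\ell<J^{-1/2}$ and $h>\sqrt J$, so $\ell'\le2/(\eps\sqrt J)\le1/2$ and $w'\le w<w^*$.

After the step, we promote the coordinate with probability $(w-w')/(w^*-w')$. It then grows by $1/w^*$ in each remaining step. If it is not promoted, it stays active when $w'>0$ and is retired when $w'=0$.

After a promotion or a retirement, we activate a new coordinate, unless $h'\le\sqrt J$ or $\lceil8\eps R\rceil$ promotions have occurred. In those two cases, we take one \emph{last} coordinate and promote it at once from level $1/J$, with $w^*=h'/(1-1/J)$. Let $h_f$ be the number of steps remaining at that moment.

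\smallskip
\emph{Number of coordinates.} Let $b=\eps^{-2}J^{\eps-1}$. While $h\ge J^{1-\eps}$, each step multiplies $\ell+b$ by at most $1+\eps$. Before a retirement, this quantity must rise from at most $2b$ to at least $J^{-1/2}$, which takes at least $(1/2-2\eps)(\ln J)/\eps$ steps. At most $J^{1-\eps}$ steps have $h<J^{1-\eps}$. Hence there are at most $R$ retirements, and (a) follows.

Next, $\ell$ is multiplied by at least $1+\eps$ in each step, so a coordinate is active for $O_\eps(\ln J)$ steps. If it is activated with $h$ steps remaining, then its value $w$ is a martingale that starts at most at $\eps h$, and ends either at $0$ or at $w^*\ge h/2$. Given the past, it is therefore promoted with probability at most $2\eps$. If $\lceil8\eps R\rceil$ promotions occur, they occur among the first $2R$ active coordinates. By Azuma's inequality, this has probability at most $J^{-2}$. Thus $\E h_f^2\le J+1$.

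\smallskip
\emph{Prices.} At step $k$, buy the price $w$ on the active coordinate, or $w^*$ on the last coordinate if it has already been taken. Gamble $w$ to $w^*$ or $w'$ according to the promotion coin. If the coordinate is retired, buy the corresponding price on the next one. Once the coordinate is promoted, keep its price. All gambles are exactly fair, so the cost is $\E F_k$. Also $F_k\le2J$.

Consider the product of the price and the level of the coordinate held. It increases by $1$ in each step, gambles preserve its expectation, and it ends at $F_k$. Therefore
\[
\E F_k=(J-k+1)+\E\sum_{\text{purchases}}(\text{price bought})\cdot(\text{level at the time}).
\]
A first purchase on an active coordinate contributes $w\ell\le1/\eps$. A first purchase on the last coordinate contributes at most $2+h_f$, and this happens for $h_f$ values of $k$. All later purchases are made at level $1/J$, and together contribute at most $\E F_k/J\le2$. So the average of $\E F_k$ is at most $J/2+1/\eps+O(1)$.

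Finally, $F_k>J$ is possible only if the coordinate held was active and was promoted with $J/2<h'\le J-k$. In that case $\ell'\le2/\sqrt J$, so $F_k\le J-k+4\sqrt J$. Hence $(F_k-J)^+\le(4\sqrt J-k)^+$, whose average over $k$ is $O(1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every randomized algorithm for the splittable $d$-dimensional Vector Bin Packing problem has competitive ratio at least $e-(8e/9+o(1))/d$.
\end{theorem}
\begin{proof}
We construct an input of dimension $(1+O(\eps))d$ that forces a ratio of $e(1-(8/9+O(\eps))/d)$. Since $\eps$ is arbitrary and $c_d$ is monotone, this suffices.

\step{Sequence definition:}
The input has $T$ phases and is driven by a countdown $\theta_i\in[n]$. After phase $i$, with probability $1/\theta_i$ there is a \emph{reset} and $\theta_{i+1}=n$. Otherwise $\theta_{i+1}=\theta_i-1$. The stationary law of this chain is $\Pr[\theta_i=\theta]=2\theta/(n(n+1))$. We run it in stationarity, starting far enough before phase $1$ for the following definitions to apply. Let
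\[
\nu^*(\theta)=\frac{3}{4\sqrt{\theta/n+\eps}},\qquad W_0=\Big\lceil\frac{(1+\eps)n\ln d}8\Big\rceil,\qquad W=\lceil3n\ln d\rceil .
\]
Phase $i$ is \emph{good} if $\sum_{l=i-W_0+1}^i\nu^*(\theta_l)\le(1+\eps)W_0$. Put $\nu_i=\nu^*(\theta_i)$ in good phases and $\nu_i=\eps$ in bad phases. By considering the last good phase of a window, we see that
\begin{equation}\label{eq:window}
\text{the sum of $\nu_i$ over any $W_0$ consecutive phases is at most }(1+2\eps)W_0 .
\end{equation}
Phase $i$ has $J_i=\lceil\nu_id/(\eps n)\rceil=\Theta_\eps(d^{1/4})$ steps. In each step, the clock advances by $\Delta_i/J_i$ and a vector arrives, so the clock moves from $t_{i-1}$ to $t_i$. The vectors of phase $i$ have the following nonzero entries.
\begin{itemize}
\item The sequence of Claim~\ref{cla:gadget} for $J=J_i$, multiplied by $t_i$ and generated with fresh coins. It uses coordinates whose load at the start of the phase is at most $t_i/J_i$.
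\item A \emph{ramp} coordinate, whose load at the start of the phase is at most $d^{-2}t_i$. It grows by $(1-d^{-2})t_i/J_i$ per step.
\item The \emph{kept} coordinates, each of which grows by $\Delta_i/J_i$ per step. These are the ramp and promoted coordinates of the previous $W$ phases, and one \emph{permanent} coordinate.
\end{itemize}
No load exceeds the clock. Indeed, the clock is linear within the phase, it is at least $t_i/2$, and it ends at $t_i$.

We now count coordinates. One that is retired in phase $i$ has load $O_\eps(d^{-1/8})t_i$. Since $q^{W_0}\ge d^{1/8+\eps/16}$, it can be reused from phase $i+W_0$ on. Phase $i$ retires at most $(1+O(\eps))8\nu_id/(n\ln d)$ coordinates. By~\eqref{eq:window}, at most $(1+O(\eps))d$ coordinates are tied up in this way at any time. Since $q^W\ge d^2$, a ramp or promoted coordinate of phase $i$ can be reused from phase $i+2W$ on. By~\eqref{eq:window} and Claim~\ref{cla:gadget}(a), these tie up $O(\eps d)$ more. So $(1+O(\eps))d$ coordinates suffice.

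\step{Intuition for the dual variables assignment:}
We give phase $i$ a total reward of $Y_i=1/\theta_i$, divided equally among its steps. Then $\bar Y=\E Y_i=2/(n+1)$. Under the weighted expectation $\Ew[X]=\E[Y_iX]/\bar Y$, the countdown $\theta_i$ is uniform on $[n]$, as in~\eqref{eq:89}. A bin will pay for ramp coordinates until a reset occurs. From then on, it needs only one kept coordinate, which costs nothing to hold.

\step{Formal feasible dual variables assignment:}
Let $\eta_i=Y_i/\Delta_i$. A price of $\eta_i$ on a kept coordinate satisfies the dual constraints of phase $i$. We use two basic price processes.

\emph{Holding.} Keep the price $\eta_i$ on one kept coordinate in each phase $i$. This needs no further purchases, because
\[
\E[\eta_{i+1}\mid\theta_i]\le\frac1{q\Delta_i}\Big(\frac1{\theta_i}\cdot\frac1n+\frac1{\theta_i}\Big)=\eta_i .
\]

\emph{Waiting.} In phase $i$, buy the price $Y_i/((1-d^{-2})t_i)$ on the ramp coordinate. If there is no reset after the phase, gamble it to $0$ and continue waiting. If there is a reset, gamble it to $\eta_{i+1}=1/t_i$ and start holding. The gamble is allowed, since its expectation is $Y_i/t_i$. Given $\theta_i=\theta$, there is no reset in the next $r<\theta$ phases with probability $(\theta-r)/\theta$. So, up to a factor of $1+O(d^{-2})$, waiting from phase $i$ on costs at most
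\begin{equation}\label{eq:wait}
\sum_{r=0}^{\theta-1}\frac{\theta-r}{\theta}\cdot\frac1{(\theta-r)t_{i+r}}=\frac{n(1-q^{-\theta})}{\theta\,t_{i-1}} .
\end{equation}

Now consider a bin $s\in(t_{i-1},t_i]$ that is reached by the clock at step $k$ of phase $i$. During phase $i$, it uses the prices of Claim~\ref{cla:gadget}(b), multiplied by $Y_i/(J_it_i)$. Let $\alpha=\min\{F_k/J_i,1\}$, so that it ends the phase with a price of at least $\alpha Y_i/t_i$ on a promoted coordinate. If there is no reset after the phase, it gambles this price to $0$ and starts waiting. If there is a reset, it gambles the price to $\alpha\eta_{i+1}$. It then follows $\alpha$ times the holding process plus $1-\alpha$ times the waiting process.

At the start of phase $i+W$, the bin discards all its prices, buys $\eta_{i+W}$ on the permanent coordinate, and holds. Thus it never relies on a coordinate that is no longer kept. Bins $s\le t_0$ hold the permanent coordinate from the start, and bins $s>t_T$ have no prices.

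\step{Evaluating the goal function:}
Condition on $\theta_i=\theta$ and on $J_i=J$. We set aside the factor $1+O(d^{-2})$ and the purchase of the permanent coordinate. By~\eqref{eq:wait}, the bin above costs at most
\[
\frac{Y_i}{t_i}\,\E\Big[\frac{F_k}J+(1-\alpha)(1-q^{-n})+n(1-q^{1-\theta})\Big].
\]
Since $q^n\le3$, the first two terms sum to at most $1-q^{-n}+q^{-n}(F_k+2(F_k-J)^+)/J$. By Claim~\ref{cla:gadget}(b), the average of this over the bins of the phase is at most
\[
1-q^{-n}+q^{-n}\Big(\frac12+(1+O(\eps))\frac n{\nu_id}\Big).
\]
For the third term, $\Ew[n(1-q^{1-\theta_i})]=(n+1)q^{-n}-1$. The permanent coordinate costs these bins at most $\bar Yq^{-W}\le\bar Yd^{-2}$ in total. Using $\Delta_i/t_i=1/(n+1)$, we obtain
\begin{equation}\label{eq:cost}
\frac1{\bar Y}\int_{t_{i-1}}^{t_i}\mathrm{cost}(s)\,ds\le\frac{q^{-n}}{n+1}\Big(n+\frac12+(1+O(\eps))\frac nd\,\Ew\Big[\frac1{\nu_i}\Big]\Big)+O(d^{-2}).
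\end{equation}

It remains to estimate $\Ew[1/\nu_i]$. The stationary mean $\bar\nu$ of $\nu^*$ is at most $\int_0^12x\cdot\frac3{4\sqrt x}\,dx+o(1)=1+o(1)$. The resets cut the chain into independent cycles whose lengths are uniform on $[n]$. The sum of $\nu^*-\bar\nu$ over a cycle has mean zero and absolute value $O_\eps(n)$. A window of $W_0$ phases consists of at most two partial cycles and, with probability $1-o(1)$, at most $3W_0/n$ full ones. Since $W_0/n\to\infty$, Kolmogorov's inequality shows that phase $i$ is bad with probability $o(1)$.

For any $\delta>0$, splitting according to whether $\theta_i\le\delta n$ gives $\Ew[\mathbf 1_{\rm bad}]\le\delta+\Pr[\text{bad}]/\delta$. Hence $\Ew[\mathbf 1_{\rm bad}]=o(1)$, and
\[
\Ew\Big[\frac1{\nu_i}\Big]\le\frac43\int_0^1\sqrt{x+\eps}\,dx+o(1)=\frac89+O(\eps).
\]
We have $q^{-n}(n+\frac12)/(n+1)=e^{-1}+O(n^{-2})$ and $n^{-2}=o(1/d)$. So the right side of~\eqref{eq:cost} is at most $e^{-1}(1+(8/9+O(\eps))/d)$. The total expected reward is $T\bar Y$, while the bins $s\le t_0$ cost only $n\bar Y$. Letting $T\to\infty$ in Claim~\ref{cla:dual} completes the proof.
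\end{proof}

\section{A Matching Algorithm for Vector Bin Packing}\label{sec:upper}
In this section, we give a fractional algorithm that matches Theorem~\ref{thm:lower}. We write $V_j$ for the current total load in coordinate $j$.

The algorithm cuts each nonzero vector into equal \emph{pieces} with entries at most $\eps d^{-2}$. It maintains a clock $t$, initially $1$. Before placing a piece $v$, it advances the clock continuously to $\max\{t,\|V+v\|_\infty\}$. Thus the \emph{lag} $L_j=t-V_j$ is never negative. Phase $k\ge1$ lasts while the clock moves from $t_{k-1}$ to $t_k$, and its \emph{local time} is $\sigma=(t-t_{k-1})/\Delta_k$. A phase ends only when the clock has to move beyond $t_k$. For the analysis, we let the clock run on after the input ends.

During phase $k$, put $U_j=V_j+d^{-2}t_k$. The \emph{growth} of a piece is $\phi=\max_jv(j)/U_j\le\eps$, with $U_j$ taken before the piece. Let $\Phi_k$ be the total growth of the pieces of phase $k$, and define
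\[
\nu_k=\min\Big\{\frac{n\Phi_k}d+\eps,\ \frac1\eps\Big\},\qquad\gamma_k=\frac1d\Big(\frac{1-2\eps}{\nu_k}-2\eps\Big).
\]
A piece increases $\sum_j\ln U_j$ by at least $\ln(1+\phi)\ge\phi/(1+\eps)$. Also, $U_j/t_k$ lies in $[d^{-2},1+d^{-2}]$. So every interval $I$ of phases has $\sum_{k\in I}\Phi_k\le(1+\eps)d\,(|I|/n+\ln(1+d^2))$, and hence
\begin{equation}\label{eq:budget}
\sum_{k\in I}(\nu_k-1-2\eps)\le O(n\ln d).
\end{equation}

The next claim quantifies the saving available in one phase. The function $g_v$ will be an extra share of $v$ placed in newly opened bins, and $S_j$ will measure the space this frees in old bins.

\begin{claim}\label{cla:saving}
In each phase $k$, one can choose online, for each piece $v$ placed at local time $\sigma$, a function $g_v\ge0$ supported on $[0,\sigma]$ with $m_v=\int g_v\le1-\sigma$, such that the following hold for every coordinate $j$.
\begin{enumerate}
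\item[(a)] For every $s\in[0,1]$, the sum $\sum_vg_v(s)v(j)$ is at most the value of $U_j$ when the local time reaches $s$.
\item[(b)] The quantity $S_j=\int_0^1L_j\,d\sigma+\sum_vm_vv(j)$ is at least $\gamma_kt_{k-1}$.
\end{enumerate}
\end{claim}
\begin{proof}
Divide the phase into $M=\lceil d^{1/6}\rceil$ blocks, each of clock length $\delta=\Delta_k/M$. In the last block we take $g_v=0$.

\smallskip
\emph{One block.} Consider any other block, starting at clock value $t^\circ$, and fix a probability distribution $w$ on the coordinates. We measure time in the block by $u=(t-t^\circ)/\delta\in[0,1]$. Let
\[
\ell_j=u-(V_j-t^\circ)^+/\delta\in[0,1],\qquad\ell=\sum_jw_j\ell_j .
\]
Then $\ell_j\le L_j/\delta$. A piece decreases $\ell_j$ by some $y_j\le v(j)/\delta$, and the $y_j$ sum to at most $1$ over the block. For each piece, put $y=\sum_jw_jy_j\le\ell$ and $\psi=\phi+y$. We read $y/\ell$ as $0$ when $\ell=0$.

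Each time $s\le u$ of the block has a \emph{stock} $\beta(s)$, which is $1$ when $s$ is reached. Let $B=\int_0^u\beta(s)\,ds$. For a piece $v$, we set
\[
g_v(s)=\frac{y}{\ell\psi}\,\beta(s)\quad(s\le u),\qquad\text{and then multiply every $\beta(s)$ by}\quad\frac{1-y/\ell}{1+\psi}.
\]
The function $g_v$ vanishes outside the block. The unused part of the allowance in (a) is always at least $\beta(s)U_j$. Indeed, the piece uses $g_v(s)v(j)\le(y/\ell)\beta(s)U_j$, and it multiplies $U_j$ by at most $1+\psi$. This proves (a).

Advancing the clock increases $B$ and $\ell$ equally, and a piece multiplies $\ell$ by $1-y/\ell$. So $B\le\ell$ at all times. Therefore $\mu=By/(\ell\psi)$ is at most $1$, and $m_v=\mu/M\le1-\sigma$. Define the payoffs of the block by
\[
P_j=\int_0^1\ell_j\,du+\sum_v\mu y_j\in[0,2],\qquad P=\sum_jw_jP_j=\int_0^1\ell\,du+\sum_v\mu y .
\]
We show that
\begin{equation}\label{eq:block}
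P\ge\frac1{3+\sum_v\phi}.
\end{equation}
Let $z=\sqrt{B\ell}$, which starts at $0$. While the clock advances, $z$ increases at rate at least $1$, and $z^2/2$ increases at rate $(B+\ell)/2\le\ell$. A piece changes $z$ to $z'=z(1-y/\ell)/\omega$, where $\omega=\sqrt{1+\psi}$. It follows that $\psi\mu y=(z-\omega z')^2$, and so
\[
\psi\Big(\mu y+\frac{z^2-z'^2}2\Big)-(z-z')^2=\frac\psi2(z-z')^2+(\omega-1)^2zz'\ge0 .
\]
Writing $z_f$ for the final value of $z$, we conclude that
\[
1\le z_f+\sum_v(z-z'),\qquad P\ge\frac{z_f^2}2+\sum_v\Big(\mu y+\frac{z^2-z'^2}2\Big)\ge\frac{z_f^2}2+\sum_v\frac{(z-z')^2}\psi .
\]
By Cauchy--Schwarz, $1\le P\,(2+\sum_v\psi)$. Since $\sum_vy\le1$, this gives~\eqref{eq:block}.

\smallskip
\emph{Choosing the weights.} In each block, take $w_j$ proportional to $\exp(-\eps\sum P_j)$, where the sum is over the earlier blocks of the phase. For $x\in[0,2]$ we have $e^{-\eps x}\le1-\eps(1-\eps)x$. So each block multiplies the total unnormalized weight, initially $d$, by at most $e^{-\eps(1-\eps)P}$. Comparing with the weight of coordinate $j$, and then using~\eqref{eq:block} and convexity, we get
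\[
\sum_{\text{blocks}}P_j\ge(1-\eps)\sum_{\text{blocks}}P-\frac{\ln d}\eps\ge\frac{(1-\eps)(M-1)^2}{3M+\Phi_k}-\frac{\ln d}\eps .
\]
By the definitions, $S_j\ge(\Delta_k/M^2)\sum_{\text{blocks}}P_j$. Since $M=o(d/n)$ and $(\ln d)/M^2=o(n/d)$, this yields
\[
S_j\ge\frac{n\Delta_k}d\Big(\frac{1-2\eps}{n\Phi_k/d+\eps}-2\eps\Big).
\]
If $\nu_k<1/\eps$, this is (b). If $\nu_k=1/\eps$, then $\gamma_k<0$ and (b) is trivial.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm for the splittable $d$-dimensional Vector Bin Packing problem with competitive ratio at most $e-(8e/9-o(1))/d$.
\end{theorem}
\begin{proof}
Let $\kappa=(8/9-10\eps)/d$ and
\[
c=q^n\Big(1+\frac1{2n}-\kappa\Big)=e\,(1-\kappa+o(1/d)).
\]
We give a fractional algorithm that uses only the bins $[0,ct]$ at clock value $t$. Since $\eps$ is arbitrary, the theorem then follows from Appendix~\ref{apx:frac}.

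\step{Algorithm definition:}
For $k\le0$, put $\nu_k=1$, define $\gamma_k$ as before, and put $Q_k=0$. For $k\ge1$, let
\[
Q_k=\Big(Q_{k-1}+\frac{\nu_k-1-2\eps}n\Big)^+ .
\]
Thus $Q_k$ records how far the adversary has overspent. By~\eqref{eq:budget}, $Q_k=O(\ln d)$. For a sequence $X$, write $(DX)_k=(n+1)X_k-nX_{k-1}$. Define
\[
H_k=\frac{16}{9d}\,Q_k,\quad G_k=\gamma_{k-1}+(DH)_{k-1},\quad a_k=\frac{1-1/n+G_k}n,\quad\pi_k=1+\frac1{n^2}-\sum_{l=k-n}^{k-1}a_l .
\]
Both $a_k$ and $\pi_k$ are known when phase $k$ begins. We have $\gamma_k=O_\eps(1/d)$, $H_k-H_{k-1}=O_\eps(1/(dn))$, and $G_k=O_\eps((\ln d)/d)$. In particular, $a_k$ and $\pi_k$ are both $(1+o(1))/n$.

\emph{Cohort} $l$ is the interval of bins $(ct_{l-1},ct_l]$, which we index linearly by $s\in(0,1]$. The \emph{pool} of phase $k$ is the interval $[0,ct_{k-n-1}]$. A piece $v$ at local time $\sigma$ of phase $k$ is divided as follows, with $g_v$ and $m_v$ as in Claim~\ref{cla:saving}.
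\begin{itemize}
\item Cohort $k$ receives the fraction $a_k(1+g_v(s))\,ds$ at each $s\le\sigma$.
\item Each cohort $l$ with $k-n<l<k$ receives the fraction $a_l$, spread uniformly.
\item Cohort $k-n$ receives the fraction $a_{k-n}(1-\sigma-m_v)$, spread uniformly.
\item The pool receives the fraction $\pi_k$, in a way described below.
\end{itemize}
These fractions sum to $1+n^{-2}+(\sigma+m_v)(a_k-a_{k-n})$. This is at least $1$, because $a_k-a_{k-n}=o(n^{-2})$. The algorithm scales them down to sum to $1$. This only lowers the loads, so we ignore it.

\step{The space left in a cohort:}
The \emph{space} of an interval of bins in coordinate $j$ is its length times the smallest free capacity of any of its bins in that coordinate. Consider cohort $l=k-n$ at the end of phase $k$, just before it joins the pool. Let $V_j^-$ be the value of $V_j$ at the end of phase $k-1$.

A bin of this cohort receives nothing from pieces placed before it was opened. By Claim~\ref{cla:saving}(a), its extra share amounts to at most the load of those pieces plus $d^{-2}t_l$. So its load, multiplied by $c\Delta_l$, is at most
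\[
a_l\Big(d^{-2}t_k+V_j^-+\sum_{v\text{ in phase }k}(1-\sigma-m_v)v(j)\Big)=a_l\Big(d^{-2}t_k+t_{k-1}+\frac{\Delta_k}2-S_j\Big).
\]
The equality uses $V_j^-+\sum_v(1-\sigma)v(j)=\int_0^1V_j\,d\sigma$. The bound also holds for the cohorts $l\le0$, which are empty when phase $1$ begins.

Let $L_j$ now denote the lag at the end of phase $k$. Lags grow no faster than the clock, so $S_j\ge L_j-\Delta_k$. Put $\zeta=d^{-1/3}$. Combining this bound with Claim~\ref{cla:saving}(b), we get $S_j\ge(1-\zeta)\gamma_kt_{k-1}+\zeta(L_j-\Delta_k)$. The space of the cohort is therefore at least
\begin{equation}\label{eq:space}
r_k+\zeta a_{k-n}L_j,
\end{equation}
where $r_k=c\Delta_{k-n}-a_{k-n}\big(d^{-2}t_k+t_{k-1}+(\tfrac12+\zeta)\Delta_k-(1-\zeta)\gamma_kt_{k-1}\big)$ does not depend on $j$. Since $\zeta/n=o(1/d)$,
\begin{align}
\frac{r_k}{\Delta_k}&=1+\frac1{2n}-\kappa-\Big(1-\frac1n+G_{k-n}\Big)\Big(1+\frac1{2n}-\gamma_k+o(1/d)\Big)\notag\\
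&=\frac1n-\kappa+\gamma_k-G_{k-n}+o(1/d).\label{eq:r}
\end{align}
All error terms here and below are uniform in $k$ and in the input. In particular, $r_k=(1+o(1))\Delta_k/n>0$, so no cohort overflows before it joins the pool.

\step{The balance of the pool:}
Define the \emph{balance} by $R_k=R_{k-1}-\pi_k\Delta_k+r_k$, with $R_0$ chosen below, and let $b_k=R_k/t_k$. By~\eqref{eq:r} and the definition of $\pi_k$,
\begin{equation}\label{eq:rec}
(Db)_k=\frac{r_k}{\Delta_k}-\pi_k=-\kappa+\gamma_k-G_{k-n}+\frac1n\sum_{l=k-n}^{k-1}G_l+o(1/d).
\end{equation}
We chose $G$ so that this recurrence has the explicit approximate solution
\[
b_k^*=-\kappa+\frac1n\sum_{l=k-n}^k\gamma_l+\frac1n\sum_{l=k-n-1}^{k-2}(H_l-H_{k-n-1}).
\]
Indeed, $D$ fixes constants and commutes with shifts, so the terms involving $\kappa$ and $H$ match~\eqref{eq:rec} exactly. Applying $D$ to the sum of the $\gamma_l$ gives $\frac1n\sum_{l=k-n}^k\gamma_l+\gamma_k-\gamma_{k-n-1}$, which matches the remaining terms up to $O_\eps(1/(dn))$. Take $R_0=b_0^*$. Then $b-b^*$ starts at $0$ and satisfies $D(b-b^*)=o(1/d)$. By induction, $|b_k-b_k^*|$ is bounded by this error for all $k$.

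Let $x_l=(k-1-l)/n$. The last term of $b_k^*$ equals $\sum_{l=k-n}^{k-1}x_l(H_l-H_{l-1})$. Since $Q_l-Q_{l-1}\ge(\nu_l-1-2\eps)/n$, the AM--GM inequality gives
\begin{align*}
d\,b_k^*&\ge-d\kappa+\frac1n\sum_{l=k-n}^{k-1}\Big(\frac{1-2\eps}{\nu_l}+\frac{16}9x_l\nu_l-\frac{16}9(1+2\eps)x_l-2\eps\Big)-o(1)\\
&\ge-d\kappa+\int_0^1\Big(\frac83(1-2\eps)\sqrt x-\frac{16}9(1+2\eps)x-2\eps\Big)dx-o(1)\\
&=-d\kappa+\frac89-\frac{22}3\eps-o(1)\ \ge\ 2\eps .
\end{align*}
Also $b_k^*=O_\eps(1/d)$. Hence $b_k=\Theta_\eps(1/d)$ for all $k$, and
\begin{equation}\label{eq:rates}
\frac{r_k}{R_k}=\Theta_\eps(d^{-1/2}),\qquad\frac{\pi_k\Delta_k}{R_{k-1}}=O_\eps(d^{-1/2}),\qquad\frac{\pi_{k+1}}{\pi_k}=1+O_\eps\Big(\frac{\ln d}d\Big).
\end{equation}

\step{Packing the pool:}
It remains to turn the positive balance into a feasible packing. Let $\lambda_k=\pi_k/R_{k-1}$. We maintain the following invariant at the start of phase $k$. The pool is partitioned into intervals with positive weights that sum to $R_{k-1}$, and an interval of weight $r$ has space at least $r(1+\lambda_kL_j)$ in every coordinate $j$. For $k=1$, take the whole pool as one interval. Its space is $cq^{-n}\ge1$, while $R_0(1+\lambda_1L_j)=R_0+\pi_1=o(1)$.

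During phase $k$, an interval of weight $r$ receives the fraction $\lambda_kr$ of each piece, spread uniformly. These fractions sum to $\pi_k$. Over the phase, $V_j$ grows by $\Delta_k$ plus the old lag minus the new lag. So, in terms of the new lag, the interval ends with space at least
\[
r(1-\lambda_k\Delta_k)+\lambda_krL_j .
\]
This is positive by~\eqref{eq:rates}. We give the interval the new weight $r(1-\lambda_k\Delta_k)$. The invariant holds for it provided that $\lambda_{k+1}(1-\lambda_k\Delta_k)\le\lambda_k$. This is equivalent to $\pi_{k+1}(1-r_k/R_k)\le\pi_k$, which follows from~\eqref{eq:rates}.

Finally, cohort $k-n$ joins the pool with weight $r_k$, so that the weights sum to $R_k$. By~\eqref{eq:space}, the invariant holds for it as well, because
\[
r_k\lambda_{k+1}=\pi_{k+1}\frac{r_k}{R_k}=O_\eps\Big(\frac{d^{-1/2}}n\Big)\le\zeta a_{k-n}.
\]
Thus no bin ever overflows.
\end{proof}

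\section{Conclusions}
We show that the optimal competitive ratio for splittable Vector Bin Packing is $e-(8e/9+o(1))/d$, by improving both the lower bound of~\cite{ACR17} and the algorithm of~\cite{ACFR16}. The exact value of $c_d$ for fixed $d\ge3$ remains open, as does the order of the next term in the expansion.

\appendix
\section*{Appendix}
\section{Equivalence of Randomized and Fractional Algorithms}\label{apx:frac}
A fractional algorithm yields a deterministic splittable algorithm: place the fraction $\int_{b-1}^bx_k(z)\,dz$ of $v_k$ in bin $b$. This respects the capacities and costs at most one more bin.

For the converse, we take expectations, as in~\cite{ACR17}. Given a randomized algorithm, let $n_l$ be the expected number of bins it opens when $v_l$ arrives. Let $f_{k,l}$ be the expected fraction of $v_k$ placed in those bins. Both are determined by the input seen so far, and $\sum_kf_{k,l}v_k\le n_l\mathbf 1$. Lay out consecutive intervals of lengths $n_1,n_2,\ldots$ starting from $0$, and let $x_k=f_{k,l}/n_l$ on the $l$th interval. This is a feasible fractional algorithm. After $k$ arrivals, it uses the bins up to $\sum_{l\le k}n_l$, which is the expected cost of the randomized algorithm.

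\section{Small Vectors That Cannot Be Split}\label{apx:small}
\begin{corollary}
Suppose that vectors cannot be split and that all entries are at most $\mu$, where $0<\mu\le d^{-3}$. Then the optimal randomized competitive ratio is $e-(8e/9+o(1))/d$.
\end{corollary}
\begin{proof}
For the lower bound, fix $0<\delta<\mu$. Cut the $k$th vector of a splittable input into identical pieces with entries at most $\delta2^{-k}$. If the pieces of each vector are spread as evenly as possible over $m$ bins, every load is at most $\|V_k\|_\infty/m+\delta$. So the unsplittable optimum of the pieces is at most $\lceil\|V_k\|_\infty/(1-\delta)\rceil$. A $c$-competitive algorithm for small vectors thus gives a $c/(1-\delta)$-competitive splittable algorithm. Letting $\delta\to0$ gives $c\ge c_d$.

For the upper bound, we round as in~\cite{ACFR16}. Let $\delta=d^{-5/4}$, and run the algorithm of Theorem~\ref{thm:upper} on the vectors $(1+\delta)v_k$. Send each $v_k$ independently to a random bin, using its fractions as probabilities. If it does not fit, pack it into a separate list of bins by Next Fit. The expected load sent to any bin is at most $1/(1+\delta)$ in each coordinate. By the Chernoff bound, a given vector fails to fit with probability at most $d\,e^{-\Omega(\delta^2/\mu)}\le d\,e^{-\Omega(\sqrt d)}$. Next Fit uses at most $1+2\sum\|v\|_1$ bins, where the sum is over the vectors it receives. In expectation, this is at most $1+2d^2e^{-\Omega(\sqrt d)}\,OPT$. So the competitive ratio increases by only $o(1/d)$.
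\end{proof}

\end{document}
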